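\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Bes}{\dot{B}^{-\gamma}_{\infty,\infty}}
\newcommand{\Lap}{(-\Delta)^{\alpha}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{frontmatter}
\title{A short proof of H\"older estimates for fractional parabolic equations\\
with critical divergence free drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the H\"older estimate of Delgadino and Smith for
drift-diffusion equations with dissipation $\Lap$, $\alpha\in(1/2,1)$, and a
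divergence free drift in a critical space $L^q_t(\BMO^{-\gamma}_x)$. The proof
follows the dual approach of Nash and Kiselev--Nazarov. It rests on one moment
bound, and uses neither an extension problem nor a De Giorgi iteration. It also
covers the larger critical spaces $L^q_t(\Bes)$. Two details of the original
statement have to be corrected, namely the power of $t$ and the behavior of the
constant for time increments as $\gamma\to0$. We show that neither can be kept.
\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}\label{S.Intro}
We study the Cauchy problem for the equation
\begin{equation}\label{eq:PDE}
\partial_t\theta+u\cdot\nabla\theta+\Lap\theta=0
\quad\text{in}\quad\R_+\times\R^d,
\end{equation}
where $\alpha\in(1/2,1)$, the drift $u(t,x)$ is divergence free, and the datum
$\theta_0$ lies in $L^2(\R^d)$. Both $u$ and $\theta$ are smooth, but the goal is
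a modulus of continuity for $\theta$ in which $u$ appears only through a norm of
negative order.

The admissible norms are dictated by the symmetry
\begin{equation}\label{eq:Scaling}
\theta_\lambda(t,x)=\theta(\lambda^{2\alpha}t,\lambda x),\qquad
u_\lambda(t,x)=\lambda^{2\alpha-1}u(\lambda^{2\alpha}t,\lambda x)
\end{equation}
of \eqref{eq:PDE}. A norm is critical if it takes the same value on every
$u_\lambda$, so that zooming in never makes the drift small. Write
$\BMO^{-\gamma}=(-\Delta)^{\gamma/2}\BMO$, and let $\Bes$ be the homogeneous Besov
space, which contains it (see Section~\ref{SS.Spaces}). The spaces
$L^q_t(\BMO^{-\gamma}_x)$ and $L^q_t(\Bes)$ are critical when
\begin{equation}\label{eq:Exponents}
\frac{2\alpha}{q}+\gamma=2\alpha-1,\qquad\gamma\in(0,2\alpha-1].
\end{equation}
Regularity is measured by the parabolic semi-norm
\[
[\theta]_{C^\beta_\alpha([t,\infty)\times\R^d)}
=\sup_{s,s'\ge t,\ x,y\in\R^d}
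\frac{|\theta(s,x)-\theta(s',y)|}{|s-s'|^{\frac{\beta}{2\alpha}}+|x-y|^\beta}.
\]
We say that $\theta$ has finite energy if $\|\theta(t)\|_{L^2}$ is bounded on
bounded time intervals. For $\BMO^{-\gamma}$ drifts, the following is the main
result of Delgadino--Smith \cite{DS}.

\begin{Thm}\label{T.Main}
Let $\alpha\in(1/2,1)$ and $D>0$. There are constants $\beta\in(0,1/2)$ and $C_0$,
depending only on $d,\alpha,D$, with the following property. Let $q,\gamma$ satisfy
\eqref{eq:Exponents}, and let $u$ be a smooth, divergence free drift with
\[
\|u\|_{L^q_t(\BMO^{-\gamma}_x)}\le D\qquad\text{or}\qquad\|u\|_{L^q_t(\Bes)}\le D.
\]
Then every smooth solution of \eqref{eq:PDE} with finite energy satisfies
\begin{equation}\label{eq:Main}
|\theta(s,x)-\theta(s',y)|
\le C_0\,t^{-(\frac{d}{4\alpha}+\frac{\beta}{2\alpha})}\|\theta_0\|_{L^2}
\Big(|x-y|^\beta+\gamma^{-\beta}|s-s'|^{\frac{\beta}{2\alpha}}\Big)
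\end{equation}
for all $s,s'\ge t>0$ and $x,y\in\R^d$. In particular,
\[
[\theta]_{C^\beta_\alpha([t,\infty)\times\R^d)}
\le C_0\gamma^{-\beta}\,t^{-(\frac{d}{4\alpha}+\frac{\beta}{2\alpha})}
\|\theta_0\|_{L^2}.
\]
\end{Thm}

Finite energy is implicit in \cite{DS}, where the global energy inequality is used.
The conclusion differs in two details from the one printed in the arXiv version of
\cite{DS}. First, the power of $t$ is printed there as
$-(\frac{d}{4\alpha}+\beta)$. Ours gives a stronger bound for $t\le1$, and it is
the only power that can hold for all $t>0$. Second, the constant is stated there to
be independent of $\gamma$. By \eqref{eq:Main}, this is true of the exponent
$\beta$ and of the constant for spatial increments. It is false for time increments
as $\gamma\to0$. Both assertions are proved in Proposition~\ref{P.Necessary}.

Let us recall the earlier work. Critical divergence free drifts were treated by
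Caffarelli--Vasseur \cite{CV} for $\alpha=1/2$ and by Constantin--Wu \cite{CW} for
$\alpha<1/2$. For $\alpha=1$ they were treated by Osada \cite{O},
Friedlander--Vicol \cite{FV}, and Seregin--Silvestre--\v{S}ver\'ak--Zlato\v{s}
\cite{SSSZ}. The proof in \cite{DS} follows \cite{CV}. It derives a Caccioppoli
inequality for the Caffarelli--Silvestre extension from the Kato--Ponce inequality,
runs a De Giorgi iteration with barriers, and then proves an isoperimetric lemma.
Nguyen--Nowak--Sire--Weidner \cite{NNSW} have since given a De Giorgi proof without
the extension, for drifts that are bounded or in $\BMO$.

A second line of work starts with Nash \cite{N}, who deduced continuity from a
moment bound and an overlap estimate for fundamental solutions. Maekawa--Miura
\cite{MM} carried out this program for non-local equations with divergence free
drift. The argument closest to ours is that of Kiselev--Nazarov \cite{KN}, for
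$\alpha=1/2$ and $u\in L^\infty_t(\BMO_x)$, which Chamorro--Menozzi \cite{CM}
extended to Morrey--Campanato drifts. From \cite{KN} we take the use of the dual
equation, the moment of order $1/2$ about a moving center, and the observation that
non-local diffusion cancels nearby masses of opposite sign. In \cite{KN,CM} the
drift term is estimated through the size of the dual solution. This is not enough
when the drift is controlled only as a distribution.

Our contribution is a moment bound for such drifts, Proposition~\ref{P.Moment}. As
in \cite{FV,DS}, the dissipation pays for the negative regularity of $u$. The point
is to use the dissipation of the \emph{global} $L^p$ norm of the dual solution,
with $p$ close to $1$. This quantity is bounded independently of the drift, so
nothing has to be localized or absorbed. It controls $\alpha$ derivatives, and only
$\gamma<\alpha$ are needed. Taking $p$ close to $1$ makes the singularity at $t=0$
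harmless, and also puts the gradient of the weight in $L^{p'}$.

The moment bound quickly implies that dual solutions starting from nearby points
overlap. For small $\beta$, the two facts together give a contraction for the
$C^\beta$ semi-norm, much as in the proof of Harris' theorem by Hairer--Mattingly
\cite{HM}. This replaces the usual iteration over scales.

The drift enters only through its Besov norm. Thus Theorem~\ref{T.Main} also
answers the question, raised in the introduction of \cite{DS}, of whether the
estimate extends to the critical Besov spaces. No result of the papers cited above
is used in the proof.

\section{Preliminaries}\label{S.Prelim}
Throughout, $q$ and $\gamma$ satisfy \eqref{eq:Exponents}. Consequently
\begin{equation}\label{eq:Room}
\alpha-\gamma\ge1-\alpha>0,\qquad
\frac12-\frac1q=\frac{1-\alpha+\gamma}{2\alpha}\ge\frac{1-\alpha}{2\alpha}.
\end{equation}
The letters $C,c$ denote positive constants depending only on $d$, $\alpha$ and any
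subscripts. A constant is \emph{universal} if it depends only on $d,\alpha,D$. We
write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $p'$ for the conjugate exponent,
and $\delta_hf=f(\cdot+h)-f$. Recall that
\[
\Lap f=-\frac12\int(\delta_hf+\delta_{-h}f)K(h)\dd h,\qquad
K(h)=c_{d,\alpha}|h|^{-d-2\alpha}.
\]
Fractional regularity will be measured by
\[
[f]_p=\Big(\int\|\delta_hf\|_p^2\,K(h)\dd h\Big)^{1/2}.
\]
For a convolution kernel $\ell$ we set $\ell_r=r^{-d}\ell(\cdot/r)$. If $\ell$ is a
Schwartz function, the Minkowski and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:Kernel}
\Big\|\ell_r*f-\Big(\int\ell\Big)f\Big\|_p
\le\int|\ell_r(-h)|\,\|\delta_hf\|_p\dd h\le C_\ell\,r^\alpha[f]_p.
\end{equation}

\subsection{Negative BMO and Besov spaces}\label{SS.Spaces}
Fix a real, radial Schwartz function $\phi$ whose Fourier transform equals $1$ on
the ball $B_1$ and is supported in $B_2$. Let $k=\phi-\phi_2$, so that
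$k_r=\phi_r-\phi_{2r}$.

\begin{Def}
A tempered distribution $u$ belongs to $\BMO^{-\gamma}$ if
$u=(-\Delta)^{\gamma/2}\psi$ with $\psi\in\BMO$, and its norm is then
$\|\psi\|_{\BMO}$. It belongs to $\Bes$ if $\phi_r*u\to0$ as a tempered
distribution when $r\to\infty$, and
\[
\|u\|_{\Bes}=\sup_{r>0}r^\gamma\|k_r*u\|_\infty<\infty.
\]
\end{Def}

The next embedding is standard. We recall the proof to check that the constant does
not depend on $\gamma$.

\begin{Lem}\label{L.Embedding}
Every $u\in\BMO^{-\gamma}$ belongs to $\Bes$, and
$\|u\|_{\Bes}\le C\|u\|_{\BMO^{-\gamma}}$.
\end{Lem}
\begin{proof}
Let $\psi_{B_1}$ be the mean of $\psi$ on $B_1$. For each $\epsilon>0$ one has
\cite[Proposition 3.1.5]{G}
\[
\int\frac{|\psi(x)-\psi_{B_1}|}{(1+|x|)^{d+\epsilon}}\dd x
\le C_\epsilon\|\psi\|_{\BMO}.
\]
Translating and dilating, we get
$\|\ell_r*\psi\|_\infty\le C_\epsilon\|\psi\|_{\BMO}$ whenever $\int\ell=0$ and
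$|\ell(x)|\le(1+|x|)^{-d-\epsilon}$. Now
$k_r*u=r^{-\gamma}((-\Delta)^{\gamma/2}k)_r*\psi$. The functions
$(-\Delta)^{\gamma/2}k$, $\gamma\in(0,1)$, have mean zero and form a bounded set in
the Schwartz class, which gives the inequality. Likewise $(-\Delta)^{\gamma/2}\phi$
has mean zero and is $O((1+|x|)^{-d-\gamma})$, so
$\|\phi_r*u\|_\infty=O(r^{-\gamma})$.
\end{proof}

It therefore suffices to prove Theorem~\ref{T.Main} under the Besov hypothesis.

\subsection{The solution set}
Until the last step of the proof we work with solutions for which all the
computations are plainly justified.

\begin{Def}
A drift $u$ on a time interval $I$ is \emph{regular} if it is divergence free, it
is bounded together with all its derivatives, and $U(t)=\|u(t)\|_{\Bes}$ satisfies
$\|U\|_{L^q(I)}\le D$. A \emph{regular solution} is a solution of \eqref{eq:PDE},
with a regular drift, that belongs to $C^1(I;W^{m,1}(\R^d))$ for every $m$.
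\end{Def}

This class is invariant under translations and under \eqref{eq:Scaling}, with the
same $D$. For a regular drift, each $f_0\in C_c^\infty(\R^d)$ generates a regular
solution. Indeed, the fractional heat kernel has an integrable gradient, so
$\|\nabla e^{-t\Lap}\|_{L^1\to L^1}\le Ct^{-1/(2\alpha)}$. This is integrable at
$t=0$, and hence the linear equation
\[
f(t)=e^{-t\Lap}f_0-\int_0^t\operatorname{div}e^{-(t-s)\Lap}(uf)(s)\dd s
\]
is solved by Picard iteration in each $W^{m,1}$.

Let $f$ be a regular solution and let $\Phi\in C^1(\R)$ be convex with $\Phi(0)=0$.
Multiply \eqref{eq:PDE} by $\Phi'(f)$ and integrate. The drift term vanishes, and
symmetrizing the diffusion term gives
\begin{equation}\label{eq:Convex}
\frac{\mathrm d}{\mathrm dt}\int\Phi(f)\dd x
=-\frac12\iint\big(f(x)-f(y)\big)\big(\Phi'(f(x))-\Phi'(f(y))\big)K(x-y)\dd x\dd y.
\end{equation}
The integrand on the right is non-negative. The choices $\Phi(s)=s$, $(s_-)^2$ and
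$(|s|-\|f_0\|_\infty)_+^2$ show that the integral and non-negativity are preserved,
and that $\|f(t)\|_\infty\le\|f_0\|_\infty$. We call a non-negative regular
solution with integral one a \emph{density}.

\subsection{The dual problem}
Let $\theta$ be a regular solution on $[0,T]$ with drift $u$. The drift $-u(T-t)$
is also regular, and a density $\rho$ driven by it is called \emph{dual} to
$\theta$ on $[0,T]$. The derivative of $\int\theta(T-t)\rho(t)\dd x$ is
$\int u\cdot\nabla(\theta\rho)\dd x=0$. Therefore
\begin{equation}\label{eq:Duality}
\int\theta(T)\rho_0\dd x=\int\theta_0\,\rho(T)\dd x.
\end{equation}

\section{Product Estimates}\label{S.Product}
We split the drift at unit scale. The low frequencies form a Lipschitz field, and
the high frequencies can be paired with anything that has $\alpha$ derivatives in
$L^1$. Time plays no role in this section.

\begin{Lem}\label{L.Split}
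Let $u\in\Bes$ have norm $U$, and let $v=\phi*u$. Then
\[
\|v\|_\infty\le C\gamma^{-1}U,\qquad\|\nabla v\|_\infty\le CU,\qquad
|\langle u-v,G\rangle|\le CU[G]_1
\]
for every Schwartz field $G$. If $u$ is bounded and Lipschitz, the last inequality
holds for every $G\in L^1$.
\end{Lem}
\begin{proof}
With $r$ running over the integer powers of $2$, we have the telescoping sums
\[
v=\sum_{r\ge1}k_r*u,\qquad u-v=\sum_{r<1}k_r*u.
\]
They converge as tempered distributions, and the second converges uniformly if $u$
is bounded and Lipschitz. Since $\hat k$ is supported in an annulus, we can fix an
even Schwartz function $\ell$ with $\int\ell=0$ and $\ell*k=k$. Then
$\|k_r*u\|_\infty\le Ur^{-\gamma}$ and
$\|\nabla k_r*u\|_\infty\le\|\nabla\ell_r\|_1\|k_r*u\|_\infty\le CUr^{-1-\gamma}$.
Summing over $r\ge1$ gives the bounds on $v$. By \eqref{eq:Kernel},
\[
|\langle k_r*u,G\rangle|=|\langle k_r*u,\ell_r*G\rangle|
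\le CUr^{\alpha-\gamma}[G]_1,
\]
and we sum over $r<1$ using \eqref{eq:Room}.
\end{proof}

We apply this to the weight
\[
w(x)=(1+|x|^2)^{1/4}.
\]

\begin{Cor}\label{C.Drift}
Let $u,U,v$ be as in Lemma~\ref{L.Split}, with $u$ bounded and Lipschitz, and let
$2d<p'<\infty$. For every $\xi\in\R^d$ and every non-negative
$\rho\in L^1\cap L^p$,
\[
\Big|\int\big(u(x)-v(\xi)\big)\cdot\nabla w(x-\xi)\,\rho(x)\dd x\Big|
\le C_pU\Big(\int w(x-\xi)\rho(x)\dd x+\|\rho\|_p+[\rho]_p\Big).
\]
\end{Cor}
\begin{proof}
We may take $\xi=0$. The part $v-v(0)$ gives the first term, since
$|v(x)-v(0)||\nabla w(x)|\le CUw(x)$. For the part $u-v$, take $G=\rho\nabla w$ in
Lemma~\ref{L.Split}. As $|\nabla w|+|\nabla^2w|\le C(1+|x|)^{-1/2}$ and $p'>2d$, we
have $\nabla w\in W^{1,p'}$. H\"older's inequality gives
\[
\|\delta_hG\|_1
\le\|\delta_h\rho\|_p\|\nabla w\|_{p'}+\|\rho\|_p\|\delta_h\nabla w\|_{p'}
\le C_p\big(\|\delta_h\rho\|_p+\min\{1,|h|\}\|\rho\|_p\big).
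\]
Hence $[G]_1\le C_p([\rho]_p+\|\rho\|_p)$.
\end{proof}

\section{A Nash Type Moment Bound}\label{S.Moment}
The goal of this section is Proposition~\ref{P.Moment}, which says that a density
cannot spread far in unit time. We first control the last two terms of
Corollary~\ref{C.Drift}. This is the decay argument of Nash \cite{N}, run in $L^p$,
and it does not involve the size of the drift.

\begin{Lem}\label{L.Nash}
For every $p\in(1,2]$, every density $\rho$ on $[0,T]$, and $0<t\le T$,
\[
\|\rho(t)\|_p^2+\int_t^T[\rho(s)]_p^2\dd s\le C_p\,t^{-\frac{d}{\alpha p'}}.
\]
\end{Lem}
\begin{proof}
For $a,b\ge0$ we have $(a-b)(a^{p-1}-b^{p-1})\ge(p-1)(a-b)^2(a+b)^{p-2}$, where the
right side is read as zero if $a=b=0$. Moreover, by H\"older's inequality,
\[
\|\delta_h\rho\|_p^2\le(2\|\rho\|_p)^{2-p}
\int|\delta_h\rho(x)|^2\big(\rho(x)+\rho(x+h)\big)^{p-2}\dd x.
\]
So \eqref{eq:Convex} with $\Phi(s)=|s|^p$ gives
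$\frac{\mathrm d}{\mathrm dt}\|\rho\|_p^p\le-c_p\|\rho\|_p^{p-2}[\rho]_p^2$, that
is,
\begin{equation}\label{eq:Dissipation}
\frac{\mathrm d}{\mathrm dt}\|\rho\|_p^2\le-c_p[\rho]_p^2.
\end{equation}
Next, \eqref{eq:Kernel} and $\|\rho\|_1=1$ imply that for all $r>0$,
\[
\|\rho\|_p\le\|\rho-\phi_r*\rho\|_p+\|\phi_r\|_p
\le Cr^\alpha[\rho]_p+Cr^{-d/p'}.
\]
Choose $r$ so that the last term equals $\frac12\|\rho\|_p$. This yields
$[\rho]_p\ge c_p\|\rho\|_p^{1+\alpha p'/d}$. Thus $Y=\|\rho\|_p^2$ satisfies
$Y'\le-c_pY^{1+\alpha p'/d}$, and so $Y(t)\le C_pt^{-d/(\alpha p')}$. Integrating
\eqref{eq:Dissipation} over $[t,T]$ bounds the other term.
\end{proof}

Take $p=2$ and let $\rho_0$ tend to a Dirac mass in \eqref{eq:Duality}. We find
that every regular solution satisfies
\begin{equation}\label{eq:Linfty}
\|\theta(t)\|_\infty\le Ct^{-\frac{d}{4\alpha}}\|\theta_0\|_2.
\end{equation}

\begin{Prop}\label{P.Moment}
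There is a universal constant $A\ge1$ with the following property. For each regular
drift on $[0,1]$ there is a curve $\xi:[0,1]\to\R^d$ with $|\xi(t)|\le CD/\gamma$,
such that every density $\rho$ with this drift and with $\rho_0$ supported in $B_2$
satisfies
\[
M(t):=\int w\big(x-\xi(t)\big)\rho(t,x)\dd x\le A,\qquad 0\le t\le1.
\]
\end{Prop}
\begin{proof}
Let $v(t)=\phi*u(t)$, and solve $\xi'=v(t,\xi)$ with $\xi(0)=0$. Since
$\int_0^1U\dd t\le D$, Lemma~\ref{L.Split} gives the bound on $\xi$.

The function $\Lap w$ is bounded, because
$|\delta_hw+\delta_{-h}w|\le C\min\{|h|,|h|^2\}$ and $1<2\alpha<2$. Testing the
equation with $w(x-\xi(t))$ gives
\[
M(t)=M(0)+\int_0^t\!\!\int
\Big[\big(u(s,x)-v(s,\xi)\big)\cdot\nabla w(x-\xi)-\Lap w(x-\xi)\Big]\rho\dd x\dd s.
\]
To justify this, first replace $w$ by $w\chi(\cdot/R)$, with $\chi$ a radially
decreasing cutoff. These functions have first and second derivatives bounded
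uniformly in $R\ge1$, so we can let $R\to\infty$ by monotone convergence on the
left and dominated convergence on the right. In particular $M$ is bounded.

Now choose $p$ by
\[
p'=\frac{2d}{1-\alpha}.
\]
Since $M(0)\le2$, Corollary~\ref{C.Drift} gives
\[
M(t)\le C+C\int_0^tUM\dd s+C\int_0^1U\big(\|\rho\|_p+[\rho]_p\big)\dd s.
\]
Split the last integral into the intervals $[\tau,2\tau]$ with
$\tau=\frac12,\frac14,\dots$. By the Cauchy--Schwarz inequality,
Lemma~\ref{L.Nash} and \eqref{eq:Room},
\[
\int_\tau^{2\tau}U\big(\|\rho\|_p+[\rho]_p\big)\dd s
\le C\|U\|_{L^2(\tau,2\tau)}\,\tau^{-\frac{d}{2\alpha p'}}
\le CD\,\tau^{\frac12-\frac1q-\frac{1-\alpha}{4\alpha}}
\le CD\,\tau^{\frac{1-\alpha}{4\alpha}}.
\]
These terms sum to at most $CD$. Gronwall's inequality gives
$M(t)\le C(1+D)e^{CD}$.
\end{proof}

\section{Oscillation Reduction}\label{S.Osc}
By Proposition~\ref{P.Moment}, two densities that start in $B_2$ keep most of their
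mass in a common ball. The kernel $K$ is bounded below on such a ball, and this
forces them to overlap. The next lemma is the $L^1$ cancellation argument of
\cite{KN}.

\begin{Lem}\label{L.Overlap}
There is a universal $\kappa\in(0,1)$ such that any two densities $\rho,\sigma$ on
$[0,1]$, with the same drift and with data supported in $B_2$, satisfy
$\int(\rho(1)-\sigma(1))_+\dd x\le1-\kappa$.
\end{Lem}
\begin{proof}
Set $f=\rho-\sigma$, $m(t)=\int f_+\dd x=\int f_-\dd x\le1$, and $E(t)=\{f(t)>0\}$.
Integrate \eqref{eq:Convex} in time with $\Phi(s)=s_+^{1+\epsilon}$, and let
$\epsilon\to0$. By Fatou's lemma, $m$ is non-increasing and
\[
m(1)+\int_0^1J(t)\dd t\le1,\qquad
J=\int_E\int_{E^c}\big(f_+(x)+f_-(y)\big)K(x-y)\dd y\dd x.
\]
Suppose that $m(1)>1/2$, so that $m>1/2$ on $[0,1]$. Let $B$ be the ball of radius
$R=16A^2$ about $\xi(t)$. Outside $B$ we have $w(x-\xi)\ge4A$. Since $f_+\le\rho$
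and $f_-\le\sigma$, Proposition~\ref{P.Moment} gives $\int_{B^c}f_\pm\le1/4$, and
hence $\int_Bf_\pm\ge1/4$. Keeping only $x,y\in B$ in $J$, we find
\[
J\ge cR^{-d-2\alpha}\Big(|B\setminus E|\int_Bf_+\dd x+|B\cap E|\int_Bf_-\dd y\Big)
\ge cR^{-2\alpha}.
\]
The lemma follows with $\kappa=\min\{1/2,\,cR^{-2\alpha}\}$.
\end{proof}

The overlap gains a fixed factor $1-\kappa$. The remaining mass may have spread,
but if distance is measured by $|x-y|^\beta$, this costs a factor that tends to $1$
as $\beta\to0$. Accordingly, we fix a universal $\beta\in(0,1/2)$ so small that
\begin{equation}\label{eq:Beta}
\mu:=(1-\kappa)^{1-2\beta}(2A)^{2\beta}<2^{-\beta}.
\end{equation}
Let $[\,\cdot\,]_{C^\beta}$ denote the usual H\"older semi-norm on $\R^d$.

\begin{Prop}\label{P.Contraction}
There is a universal $A_1$ such that every regular solution on $[0,1]$ satisfies,
for all $|z|\le1$,
\[
|\theta(1,z)-\theta(1,0)|\le\mu[\theta_0]_{C^\beta},\qquad
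|\theta(1,0)-\theta_0(0)|\le A_1\gamma^{-\beta}[\theta_0]_{C^\beta}.
\]
\end{Prop}
\begin{proof}
Let $\rho,\sigma$ be densities dual to $\theta$ on $[0,1]$, with data supported in
$B_2$. Let $\xi=\xi(1)$ be given by Proposition~\ref{P.Moment} for the dual drift.
Put $f=\rho(1)-\sigma(1)$ and $m=\int f_+\dd x\le1-\kappa$. The measure
\[
\mathrm d\pi=m^{-1}f_+(x)f_-(y)\dd x\dd y\qquad(\pi=0\text{ if }m=0)
\]
has mass $m$ and marginals $f_+\le\rho(1)$ and $f_-\le\sigma(1)$. Since
$|x-y|^{1/2}\le w(x-\xi)+w(y-\xi)$, we have $\int|x-y|^{1/2}\dd\pi\le2A$. By
\eqref{eq:Duality} and H\"older's inequality,
\[
\Big|\int\theta(1)(\rho_0-\sigma_0)\dd x\Big|
=\Big|\int\big(\theta_0(x)-\theta_0(y)\big)\dd\pi\Big|
\le m^{1-2\beta}(2A)^{2\beta}[\theta_0]_{C^\beta}\le\mu[\theta_0]_{C^\beta}.
\]
Similarly, $|x|^\beta\le w(x-\xi)+|\xi|^\beta$ gives
\[
\Big|\int\theta(1)\sigma_0\dd x-\theta_0(0)\Big|
\le[\theta_0]_{C^\beta}\int|x|^\beta\sigma(1,x)\dd x
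\le\big(A+(CD/\gamma)^\beta\big)[\theta_0]_{C^\beta}.
\]
Now let $\rho_0$ and $\sigma_0$ tend to the Dirac masses at $z$ and $0$.
\end{proof}

\section{Proof of Main Theorem}\label{S.Proof}
Because the norm of the drift is critical, Proposition~\ref{P.Contraction} holds at
every scale with the same constants. This gives the theorem for regular solutions.
An approximation then removes all qualitative assumptions on $u$ at spatial
infinity.

\begin{proof}[Proof of Theorem~\ref{T.Main}]
\emph{Step 1: regular solutions.} Let $\theta$ be regular and set
$H(t)=[\theta(t)]_{C^\beta}$. Apply Proposition~\ref{P.Contraction} to
$(s,z)\mapsto\theta(t+r^{2\alpha}s,x+rz)$. For $t\ge0$, $r>0$ and $|x-y|\le r$, we
get
\begin{align}
|\theta(t+r^{2\alpha},y)-\theta(t+r^{2\alpha},x)|&\le\mu r^\beta H(t),
\label{eq:Space}\\
|\theta(t+r^{2\alpha},x)-\theta(t,x)|&\le A_1\gamma^{-\beta}r^\beta H(t).
\label{eq:Time}
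\end{align}
Fix $T>0$ and let $S=\sup_{0<t\le T}t^{\frac{\beta}{2\alpha}}H(t)$, which is finite
because $\theta$ is regular. Let $0<t\le T$ and $r=|x-y|>0$. If
$r^{2\alpha}\le t/2$, use \eqref{eq:Space} starting from the time
$t-r^{2\alpha}\ge t/2$. Otherwise use $|\theta|\le\|\theta_0\|_\infty$. In both
cases
\[
|\theta(t,x)-\theta(t,y)|
\le r^\beta(t/2)^{-\frac{\beta}{2\alpha}}\max\{\mu S,\,2\|\theta_0\|_\infty\}.
\]
Hence $S\le\max\{2^\beta\mu S,\,4\|\theta_0\|_\infty\}$, and \eqref{eq:Beta} forces
$S\le4\|\theta_0\|_\infty$. Applying this from the time $t/2$ and using
\eqref{eq:Linfty}, we obtain
\[
H(t)\le4(t/2)^{-\frac{\beta}{2\alpha}}\|\theta(t/2)\|_\infty
\le Ct^{-(\frac{d}{4\alpha}+\frac{\beta}{2\alpha})}\|\theta_0\|_2.
\]
Together with \eqref{eq:Time}, this proves \eqref{eq:Main}.

\medskip
\emph{Step 2: approximation.} Let $u,\theta$ be as in the theorem, under the Besov
hypothesis. By Lemma~\ref{L.Split},
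\begin{equation}\label{eq:Pairing}
|\langle u(t),G\rangle|\le C_\gamma U(t)\big(\|G\|_1+[G]_1\big),\qquad
G\in C_c^\infty.
\end{equation}
Extend $u$ by zero to $t<0$, and mollify it in space and time at scale $1/n$. The
resulting drifts $u_n$ are divergence free and converge to $u$ in
$L^2_{\mathrm{loc}}$. By \eqref{eq:Pairing}, each is bounded with all its
derivatives. By Minkowski's inequality, their Besov norms $U_n(t)$ satisfy
$\|U_n\|_{L^q}\le D$. So they are regular. Let $\theta_n$ be regular solutions with
these drifts and with data $\theta_n(0)\to\theta_0$ in $L^2$. Each $\theta_n$
satisfies \eqref{eq:Main}, and $\theta$ is continuous. It thus suffices to show
that $\theta_n(T)\to\theta(T)$ in $L^2_{\mathrm{loc}}$ for each $T>0$.

The difference $f=\theta-\theta_n$ is bounded in $L^\infty(0,T;L^2)$ uniformly in
$n$, and it solves
\[
\partial_tf+u_n\cdot\nabla f+\Lap f=(u_n-u)\cdot\nabla\theta.
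\]
Let $\eta=\chi(\cdot/R)$, where $R\ge1$ and $\chi\in C_c^\infty$ is non-negative
and equals $1$ on $B_1$. Multiply by $2\eta^2f$ and use the pointwise identity
$2f\Lap f=\Lap(f^2)+\int|\delta_hf|^2K(h)\dd h$. With $G=f^2\nabla(\eta^2)$ and
$\mathcal E^2=\int\|\eta\,\delta_hf\|_2^2K(h)\dd h<\infty$, we get
\[
\frac{\mathrm d}{\mathrm dt}\|\eta f\|_2^2+\mathcal E^2
=\langle u_n,G\rangle-\int f^2\Lap(\eta^2)\dd x
+2\int\eta^2f\,(u_n-u)\cdot\nabla\theta\dd x.
\]
We have $|\nabla(\eta^2)|\le C\eta/R$ and $|\Lap(\eta^2)|\le C/R$. Writing
$\delta_hG=\nabla(\eta^2)\,\delta_h(f^2)+f(\cdot+h)^2\,\delta_h\nabla(\eta^2)$, we
find
\[
\|\delta_hG\|_1\le\frac CR
\Big(\|\eta\,\delta_hf\|_2\|f\|_2+\min\{1,|h|\}\|f\|_2^2\Big).
\]
So $\|G\|_1+[G]_1\le CR^{-1}(\mathcal E\|f\|_2+\|f\|_2^2)$. Apply
\eqref{eq:Pairing} to $u_n$, absorb $\mathcal E$ by Young's inequality, and
integrate in time. This gives
\[
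\|\eta f(T)\|_2^2\le\|f(0)\|_2^2+\frac{C'}{R}\int_0^T(1+U_n^2)\dd t
+C'\int_0^T\|\eta\,(u_n-u)\cdot\nabla\theta\|_2\dd t,
\]
with $C'$ independent of $n$ and $R$. Since $q>2$, the first integral is bounded
uniformly in $n$. Letting $n\to\infty$ and then $R\to\infty$ completes the proof.
\end{proof}

We end by showing that the two changes to the statement in \cite{DS} cannot be
avoided. This plays no part in the proof above.

\begin{Prop}\label{P.Necessary}
Fix $d\ge2$, $\alpha\in(1/2,1)$, $D>0$ and any $\beta\in(0,1)$.
\begin{enumerate}
\item[(i)] Suppose that
$[\theta]_{C^\beta_\alpha([t,\infty)\times\R^d)}\le C't^{-a}\|\theta_0\|_2$ for all
$t>0$ and all regular solutions with $u=0$. Then
$a=\frac{d}{4\alpha}+\frac{\beta}{2\alpha}$.
\item[(ii)] Let $0\ne\theta_0\in C_c^\infty$. Then
$[\theta]_{C^\beta_\alpha([1/4,\infty)\times\R^d)}$ has no bound that is uniform
over all $q,\gamma$ satisfying \eqref{eq:Exponents} and all smooth, divergence free
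drifts with $\|u\|_{L^q_t(\BMO^{-\gamma}_x)}\le D$.
\end{enumerate}
\end{Prop}
\begin{proof}
(i) Apply the bound to $\theta_\lambda$ at the time $\lambda^{-2\alpha}$. This gives
$[\theta]_{C^\beta_\alpha([1,\infty)\times\R^d)}
\le C'\lambda^{2\alpha a-d/2-\beta}\|\theta_0\|_2$ for all $\lambda>0$. The left
side is positive if $\theta_0\neq0$, so the exponent of $\lambda$ vanishes.

(ii) Suppose that $C'$ is a uniform bound, and let $N\ge4$. Since
$\log|s|\in\BMO(\R)$, a mollification of $\min\{N,\epsilon\log_+(1/|s|)\}$ gives
$g\in C_c^\infty(\R)$ with $g(0)=N$ and $\|g\|_{\BMO}\le C\epsilon$. Let
$b:\R_+\to[0,1]$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$.
Consider the shear flows
\[
u^\gamma(t,x)=b(t)\,(-\Delta)^{\gamma/2}\big[g(\gamma x_2)\big]\,e_1
=b(t)\,\gamma^\gamma\big((-\partial^2)^{\gamma/2}g\big)(\gamma x_2)\,e_1.
\]
If $\epsilon$ is small, they are regular and
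$\|u^\gamma\|_{L^q_t(\BMO^{-\gamma}_x)}\le D$ for all $\gamma$. As $\gamma\to0$, we
have $(-\partial^2)^{\gamma/2}g\to g$ uniformly, by Fourier inversion. Hence
$u^\gamma\to Ne_1$ boundedly and pointwise for $t\le1/2$.

Let $\theta^\gamma$ be the corresponding regular solutions. Put
$\Theta(t)=e^{-t\Lap}\theta_0$ and $\bar\theta(t,x)=\Theta(t,x-Nte_1)$, which
solves \eqref{eq:PDE} with the drift $Ne_1$. For $t\le1/2$ the energy estimate
gives
\[
\|\theta^\gamma(t)-\bar\theta(t)\|_2
\le\int_0^t\|(u^\gamma-Ne_1)\cdot\nabla\bar\theta\|_2\dd s\longrightarrow0.
\]
So $\bar\theta$ inherits the bound $C'$ on $[1/4,1/2]\times\R^d$. Comparing the
times $1/4$ and $1/4+1/N$ at a fixed point of space, we obtain
\[
\big|\Theta(\tfrac14,y)-\Theta(\tfrac14+\tfrac1N,y-e_1)\big|
\le C'N^{-\frac{\beta}{2\alpha}},\qquad y\in\R^d.
\]
Letting $N\to\infty$ shows that $\Theta(1/4)$ is periodic in the direction $e_1$.
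This is impossible for a non-zero function in $L^2(\R^d)$.
\end{proof}

\end{document}
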